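# A short proof of Bell's formula for the Green's function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell expressed the Green's function of a finitely connected plane domain through one Ahlfors map and integrals of algebraic functions. We prove his theorem using only Schwarz reflection, the maximum principle and linear algebra. The algebraic integrand is found by interpolation on one fibre of the map, which also gives a closed formula for it.

## 1. Introduction

Let $\Omega$ be an $n$-connected plane domain, $n>1$, no boundary component of which is a point. Let $G(z,w)$ be its Green's function, with singularity $-\log|z-w|$, and let $\mathbb D$ be the unit disc. Following Bell [7], *Green antiderivatives* of types I, II and III are, respectively, integrals
$$
\int_1^{\xi}A(\zeta,\eta,\bar\eta)\,d\zeta,\qquad
\int_{\gamma}A(\zeta,\eta,\bar\eta)\,d\zeta,\qquad
\int_1^{\xi}B(\zeta)\,d\zeta .
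$$
Here $A$ and $B$ are algebraic functions, continued along paths in $\overline{\mathbb D}$ that avoid finitely many points, and $\gamma$ is a fixed path from $1$ to a point of the unit circle.

**Theorem 1.** *Let $f:\Omega\to\mathbb D$ be a proper holomorphic map. There are Green antiderivatives $\alpha$ of type I, $\alpha_j$ of type II and $\beta_j$ of type III such that, for all $z\ne w$ in $\Omega$,*
$$
G(z,w)=\operatorname{Re}\alpha\big(f(z),f(w),\overline{f(w)}\big)
+\sum_{j=1}^{n-1}\operatorname{Re}\alpha_j\big(f(w),\overline{f(w)}\big)\,
\operatorname{Re}\beta_j\big(f(z)\big).
$$

As in [7, §§2, 4], the branches are selected by the points $z,w\in\Omega$, the paths are images under $f$ of paths in the domain, and a fixed path is indented if it meets $f(w)$. Ahlfors maps are proper of degree $n$ [1], so Theorem 1 contains Bell's main theorem [7, Theorem 1.1].

**Previous work.** The difficulty is to show that the integrand depends algebraically on the pole $w$. The only earlier proof I know is Bell's [7], which builds on [6, §5]. It combines four ingredients:

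1. an identity for $G_z=\partial G/\partial z$ in terms of the Szegő and Garabedian kernels [3, 4];
2. finite expansions of both kernels, built on the zeros of the Szegő kernel (see [3] and [6, §2]);
3. the extension of quotients of these kernels to the Schottky double;
4. the theorem that $f$ and a second Ahlfors map generate the function field of the double [5].

By these methods Bell also showed that $G_z$ is the corresponding disc kernel times a finite sum of products [6, Theorem 6.1], and that its values at $n-1$ points account for its non-algebraic part [6, §5]. Both features reappear below. Formulas of a different kind, using the Schottky–Klein prime function, are due to Crowdy and Marshall [8].

**What is new.** The contribution is the proof in §§2–3, which uses none of the four ingredients, and the closed formula (4) for the integrand. We subtract harmonic measures from $G$ so that its gradient vanishes at $n-1$ fixed boundary points. We then divide its $z$-derivative by the disc kernel. The quotient lies in a finite-dimensional space independent of $w$. It equals $1$ at $w$, and it vanishes at the fixed points and on the rest of the fibre through $w$. These values determine it, so Cramer's rule makes it algebraic.

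Section 4, which is not needed for Theorem 1, deduces the two companion theorems of [7].

## 2. Preliminaries

The statement is conformally invariant. By the usual repeated application of the Riemann mapping theorem, we may assume that $\Omega$ is bounded by disjoint analytic Jordan curves $\gamma_1,\dots,\gamma_n$, with $\gamma_n$ outermost. Let $T$ be the positively oriented unit tangent and $\partial_\nu$ the outward normal derivative. Let $\omega_j$ be the harmonic measure of $\gamma_j$, and put $F_j'=2\,\partial\omega_j/\partial z$. The index $j$ always runs from $1$ to $n-1$.

"Holomorphic on $\overline\Omega$" means holomorphic in a neighbourhood, and likewise for "meromorphic". By reflection, $G(\cdot,w)$ and $\omega_j$ extend harmonically across $\partial\Omega$, and $f$ is holomorphic on $\overline\Omega$ with $|f|=1$ and $f'\neq0$ on $\partial\Omega$. Recall also that $G$ is real analytic off the diagonal, and that for $p\in\partial\Omega$ the Poisson kernel $-\frac1{2\pi}\partial_\nu G(p,w)$ is harmonic in $w$.

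Call a real analytic function $\Phi$ on a connected open subset of $\Omega\times\Omega$ **$f$-algebraic** if
$$Q\big(f(z),f(w),\overline{f(w)},\Phi(z,w)\big)\equiv0$$
for some nonzero polynomial $Q$. By the identity theorem, it suffices to check this on one small ball. Sums, products and quotients preserve the property. For functions of $w$ alone, so does complex conjugation.

If such a $\Phi$ is holomorphic in $z$, then $\Phi=A(f(z),f(w),\overline{f(w)})$ for a single algebraic function $A$. Indeed, on the connected set where $f'(z)f'(w)\ne0$, expand $\Phi$ in local power series in $f(z),f(w),\overline{f(w)}$. These series solve $Q=0$ and are analytic continuations of one another. At the remaining points the value of the branch is given by continuity.

We need two classical lemmas. The first is the usual argument with symmetric functions (compare [9, §8]).

**Lemma 2.** *If $h$ is meromorphic on $\overline\Omega$ and real on $\partial\Omega$ away from its poles, then $P(f,h)\equiv0$ for some nonzero polynomial $P$.*

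*Proof.* Away from the critical values of $f$, the preimages $x_1(\zeta),\dots,x_d(\zeta)$ of $\zeta\in\overline{\mathbb D}$ are locally holomorphic in $\zeta$. Hence the coefficients of
$$\prod_{k=1}^d\big(t-h(x_k(\zeta))\big)$$
are single valued and holomorphic off a finite set. Near that set they grow at most like a negative power of the distance, so they are meromorphic on $\overline{\mathbb D}$. They are real on the unit circle, so by reflection they are rational. The product vanishes at $(\zeta,t)=(f(z),h(z))$, and clearing denominators gives $P$. ∎

Let $q$ be meromorphic on $\overline\Omega$ with no poles on $\partial\Omega$. Call $q$ **admissible** if $qT$ is purely imaginary on $\partial\Omega$. If a smooth real function $u$ is constant on each boundary curve, then $du=\operatorname{Re}(2u_z\,dz)$ gives
$$2u_zT=i\,\partial_\nu u\quad\text{on }\partial\Omega. \tag{1}$$
Thus $G_z(\cdot,w)$, $F_j'$ and $f'/f=2(\log|f|)_z$ are admissible. For $\eta\in\mathbb D$ put
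$$D_\eta=(f-\eta)(1-\bar\eta f).$$

**Lemma 3.** *(a) For any $\eta\in\mathbb D$, the function $q$ is admissible if and only if $D_\eta\, q/f'$ is real on $\partial\Omega$.*

*(b) Every holomorphic admissible function is a real linear combination of the $F_j'$.*

*Proof.* (a) On $\partial\Omega$ we have $D_\eta=f\,|f-\eta|^2$, and $(f'/f)T$ is imaginary and nonzero.

(b) The form $\operatorname{Re}(q\,dz)$ vanishes along the boundary curves, which generate the homology of $\overline\Omega$. So $u=\operatorname{Re}\int q\,dz$ is single valued, harmonic, and constant on each boundary curve. Normalize it to vanish on $\gamma_n$. By the maximum principle $u=\sum t_j\omega_j$ with $t_j$ real, and hence $q=\sum t_jF_j'$. ∎

Taking $\eta=0$ in (a) and applying Lemma 2, we see that $q/f'$ is an algebraic function of $f$ for every admissible $q$. In particular,
$$F_j'=f'\cdot B_j(f)\qquad\text{with $B_j$ algebraic.} \tag{2}$$

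## 3. Proof of Theorem 1

### Step 1. Normalize

The functions $\partial_\nu\omega_j$ are linearly independent on $\partial\Omega$. Indeed, by (1) a real combination $\sum t_j\omega_j$ with zero normal derivative is constant, while it equals $t_j$ on $\gamma_j$ and $0$ on $\gamma_n$. We can therefore fix $p_1,\dots,p_{n-1}\in\partial\Omega$ such that the real matrix $[\partial_\nu\omega_j(p_k)]$ is invertible. By (1), so is $[F_j'(p_k)]$.

Define real numbers $v_j(w)$ by requiring that
$$U(z,w)=G(z,w)-\sum_j v_j(w)\,\omega_j(z) \tag{3}$$
have zero normal derivative at $z=p_1,\dots,p_{n-1}$. Each $v_j$ is a fixed linear combination of the functions $\partial_\nu G(p_k,\cdot)$, so it is harmonic.

Put $X=2U_z$. This function is real analytic off the diagonal of $\Omega\times\Omega$. For every $w$, the function $X(\cdot,w)$ is admissible and vanishes at each $p_k$. Its only pole is at $w$, with principal part $-1/(z-w)$.

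### Step 2. Interpolate

Consider the real vector space
$$V=\{h\text{ meromorphic on }\overline\Omega:\ f'h\text{ is holomorphic on }\overline\Omega,\ \ h\text{ is real on }\partial\Omega\}.$$
Its elements have poles only at the finitely many zeros of $f'$, and of bounded order. An element without poles is constant, by the maximum principle applied to its imaginary part. Hence $V$ is finite dimensional. Fix a basis, written as a column $e=(e_1,\dots,e_N)^{\mathsf T}$.

Let $\eta\in\mathbb D$ be a regular value of $f$, and put $Z_\eta=f^{-1}(\eta)\cup\{p_1,\dots,p_{n-1}\}$. Elements of $V$ are finite on $Z_\eta$. We claim that
$$\langle g,h\rangle_\eta=\operatorname{Re}\sum_{x\in Z_\eta}g(x)\overline{h(x)}$$
is an inner product on $V$. Suppose $h\in V$ vanishes on $Z_\eta$. The zeros of $D_\eta$ in $\overline\Omega$ are simple and form the set $f^{-1}(\eta)$, so $q=f'h/D_\eta$ is holomorphic. By Lemma 3, it is admissible and hence a combination of the $F_j'$. It vanishes at every $p_k$, so $q=0$ and $h=0$. This proves the claim. Thus the Gram matrix
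$$M(\eta)=\big[\langle e_l,e_m\rangle_\eta\big]_{l,m=1}^N$$
is invertible.

Now let $f(w)=\eta$ and put $h=D_\eta\,X(\cdot,w)/f'$. The factor $D_\eta$ cancels the pole of $X$, so $h\in V$ by Lemma 3(a). By Step 1,
$$h(w)=-(1-|\eta|^2),\qquad h=0\ \text{ on }Z_\eta\setminus\{w\}.$$
Write $h=e^{\mathsf T}c$ with $c\in\mathbb R^N$. Taking inner products with the $e_l$ gives $M(\eta)c=-(1-|\eta|^2)\operatorname{Re}e(w)$. Therefore
$$
\boxed{\ \frac{X(z,w)}{f'(z)}
=-\frac{1-|f(w)|^2}{\big(f(z)-f(w)\big)\big(1-\overline{f(w)}f(z)\big)}\;
e(z)^{\mathsf T}M(f(w))^{-1}\operatorname{Re}e(w)\ } \tag{4}
$$
whenever $f(w)$ is a regular value.

By Lemma 2 there are nonzero polynomials $P_l$ with $P_l(f,e_l)\equiv0$. As $w$ ranges over a small disc lying over regular values, the points $x_k(w)$ of its fibre are holomorphic in $w$ and satisfy
$$P_l\big(f(w),e_l(x_k(w))\big)=0 .$$
So the entries of $e(z)$, $\operatorname{Re}e(w)$ and $M(f(w))$ are $f$-algebraic. By (4) and Cramer's rule, $X/f'(z)$ is $f$-algebraic on a small ball. It is therefore $f$-algebraic on the whole connected set $\{z\ne w,\ f'(z)\neq0\}$, where it is real analytic. That is,
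$$X(z,w)=f'(z)\,A\big(f(z),f(w),\overline{f(w)}\big)\qquad\text{with $A$ algebraic.} \tag{5}$$
No value of $w$ is excluded in (5).

### Step 3. Integrate

Fix $z_0\in\gamma_n$ with $f(z_0)=1$. Let $\Gamma$ be a path through $\Omega$ from $z_0$ to $z$, and $\Gamma_j$ a path from $z_0$ to a point of $\gamma_j$, both avoiding $w$. By (3), $U(\cdot,w)$ equals $0$ on $\gamma_n$ and $-v_j(w)$ on $\gamma_j$. Integrate $dU=\operatorname{Re}(X\,dz)$ and $d\omega_j=\operatorname{Re}(F_j'\,dz)$, using (5), (2) and the substitution $\zeta=f(z)$:
$$
\begin{aligned}
U(z,w)&=\operatorname{Re}\int_{f\circ\Gamma}A\big(\zeta,f(w),\overline{f(w)}\big)\,d\zeta,\\
v_j(w)&=\operatorname{Re}\int_{f\circ\Gamma_j}(-A)\big(\zeta,f(w),\overline{f(w)}\big)\,d\zeta,\\
\omega_j(z)&=\operatorname{Re}\int_{f\circ\Gamma}B_j(\zeta)\,d\zeta .
\end{aligned}
$$
These integrals are of types I, II and III. Substituting them into $G=U+\sum v_j\omega_j$ proves Theorem 1. ∎

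**Paths and branches.** The three real parts depend only on the endpoints of $\Gamma$ and $\Gamma_j$, so indenting a path changes nothing. We may thus take the image paths to avoid $f(w)$ and the critical values of $f$, except possibly at the endpoint $f(z)$. The integrals converge there, because they equal $\int_\Gamma X\,dz$ and $\int_\Gamma F_j'\,dz$.

For every fixed $w$, the integrands are algebraic in $\zeta$, by the observation preceding (2). The branches used are analytic along the unit circle, since $X/f'$ and $F_j'/f'$ have no poles on $\partial\Omega$. An Ahlfors map is one-to-one on each boundary curve, so in that case these branches are also single valued near the circle, as in [7].

## 4. Bell's companion theorems

Theorems 1.2 and 1.3 of [7] involve the Szegő kernel $S(z,w)$ in their statements. This is the reproducing kernel of the Hardy space $H^2$ of $\Omega$ with respect to arc length. Put
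$$\lambda_j(w)=\int_{\gamma_j}\frac{|S(z,w)|^2}{S(w,w)}\,ds(z).$$
Let $\mu_j$ be the real combination of $\omega_1,\dots,\omega_{n-1}$ with $\int_{\gamma_k}\partial_\nu\mu_j\,ds=\delta_{jk}$ for $k<n$. It exists because $\big[\int_{\gamma_k}\partial_\nu\omega_j\,ds\big]$ is the Gram matrix of the $\omega_j$ for the Dirichlet integral. By (1), it is the function $\mu_j$ of [7].

**Theorem 4.** *The function $\alpha$ in Theorem 1 can be chosen so that also*
$$G(z,w)=\operatorname{Re}\alpha\big(f(z),f(w),\overline{f(w)}\big)-2\pi\sum_j\big(\omega_j(w)-\lambda_j(w)\big)\mu_j(z). \tag{6}$$
*Moreover, $\omega_j$ and $\mu_j$ are real parts of Green antiderivatives of type III evaluated at $f$, and $\lambda_j$ is the real part of one of type II evaluated at $(f,\bar f)$.*

The arXiv text of [7] has $\pi$ in place of $-2\pi$. This is a normalization slip: its formula (3.1) gives $G_z$ the residue $+\frac12$ instead of $-\frac12$, and the factor $2$ in $G=2\operatorname{Re}\int G_z\,dz$ is then omitted.

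We use only the basic properties of $S$ and of the Garabedian kernel $L$ [2, 10]:

- For $a\in\Omega$, both $S(z,a)$ and $L(z,a)-\frac1{2\pi(z-a)}$ are holomorphic in $z$ on $\overline\Omega$, and $S(a,a)>0$.
- $S(z,w)=\overline{S(w,z)}$ is holomorphic in $(z,\bar w)$, and $L(z,w)=-L(w,z)$ is holomorphic off the diagonal.
- On the boundary,
$$L(z,a)T(z)=i\,\overline{S(z,a)}\qquad(z\in\partial\Omega,\ a\in\Omega). \tag{7}$$

*Proof.* Following Bell, consider
$$Y(z,w)=-2\pi\,\frac{S(z,w)L(z,w)}{S(w,w)} .$$
By (7), $YT=-2\pi i\,|S(z,w)|^2/S(w,w)$ on $\partial\Omega$. So $Y(\cdot,w)$ is admissible, and it has the same principal part as $X(\cdot,w)$. We first show that $Y/f'(z)$ is $f$-algebraic.

By Lemma 3(b), $Y-X=\sum r_j(w)F_j'(z)$. Choose $b_k\in\Omega$ so close to $p_k$ that $f'(b_k)\ne0$ and $[F_j'(b_k)]$ is invertible. The $r_j(w)$ are then fixed linear combinations of the differences $Y(b_k,w)-X(b_k,w)$. By (2), (4) and (5), it suffices to show that $Y(b,w)$ is $f$-algebraic for each fixed $b\in\Omega$.

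Fix a regular value $\eta$ and put $\varphi=(f-\eta)/(1-\bar\eta f)$. Multiplication by $\varphi$ is an isometry of $H^2$ onto the subspace of functions vanishing on $f^{-1}(\eta)$. The orthogonal complement is spanned by the $S(\cdot,a)$ with $f(a)=\eta$. Let $s_1,\dots,s_d$ be an orthonormal basis of it. Adding the reproducing kernels of the two subspaces gives
$$S(w,w)=|\varphi(w)|^2S(w,w)+\sum_k|s_k(w)|^2,$$
the diagonal case of an identity in [3]. Hence
$$Y(b,w)=2\pi\big(1-|\varphi(w)|^2\big)\,\frac{\overline{S(w,b)}\,L(w,b)}{\sum_k|s_k(w)|^2}. \tag{8}$$

By (7), for each linear combination $s$ of functions $S(\cdot,a)$ and $L(\cdot,a)$ there is another, $s^*$, with $\bar s=s^*T$ on $\partial\Omega$. Thus $g=s/s_1$ and $g^*=s^*/s_1^*$ are complex conjugates on $\partial\Omega$. Lemma 2 applies to $g+g^*$ and $i(g-g^*)$, so $g$ is an algebraic function of $f$. Dividing the numerator and denominator of (8) by $|s_1(w)|^2$ now shows that $Y(b,w)$ is $f$-algebraic. Therefore so is $Y/f'(z)$.

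Next, Lemma 3(b) gives $2G_z-Y=2\sum t_j(w)\,\partial\mu_j/\partial z$ with $t_j$ real. Integrate over $\gamma_k$, $k<n$, using (1) and
$$\int_{\gamma_k}2G_z\,dz=-2\pi i\,\omega_k(w),\qquad \int_{\gamma_k}Y\,dz=-2\pi i\,\lambda_k(w). \tag{9}$$
We get $t_k=-2\pi(\omega_k-\lambda_k)$. The function $\widetilde U=G-\sum t_j(w)\mu_j(z)$ has the form (3), and $2\widetilde U_z=Y$ has the form (5). Step 3, applied to $\widetilde U$, therefore gives both Theorem 1 and (6) with the same $\alpha$.

Step 3 also represents $\omega_j$ by an antiderivative of type III, and taking real linear combinations does the same for $\mu_j$. Finally, (9) gives $\lambda_j(w)=\frac{i}{2\pi}\int_{\gamma_j}Y\,dz$. Start $\gamma_j$ at a point where $f=1$ and substitute $\zeta=f(z)$. The result is an integral of type II. ∎
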